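# Symmetry breaking cannot increase the number fluctuations of a chaotic spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a system whose symmetry sectors are independent and chaotic, and ask how its level statistics change when the sectors are coupled. We prove that the number of levels in any interval is smaller, in the convex order, than in the uncoupled system. This holds for any number of sectors and for every coupling that is statistically independent of them. The number variance, the gap probability and the variances of all spacings therefore never exceed their unperturbed values. For two sectors we also prove that the transition is monotonic in two senses. When fully transmitting channels are opened one by one, the count decreases in the convex order down to that of a single orthogonal ensemble. For arbitrary transmission coefficients, and in the Guhr–Weidenmüller model, a Lorentzian average of the number variance is a completely monotone function of the coupling on every scale. The excursion towards Poisson statistics proposed for the acoustic resonances of quartz cannot be produced by coupling chaotic sectors in this way.

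## 1 Introduction

A chaotic, time-reversal-invariant system with a conserved quantum number has a spectrum made of independent sequences, each described by the Gaussian orthogonal ensemble (GOE) [1]. Its violation is usually modelled by coupling the blocks of the Hamiltonian [2, 3]. Guhr and Weidenmüller [3] and Pandey [4] obtained exact two-level correlations for unitary blocks. For orthogonal blocks, the treatments known to us are perturbative [5, 6] or numerical. Ellegaard *et al.* [7] followed the whole transition experimentally by cutting octants of growing size from a quartz block. Abd El-Hady, Abul-Magd and Simbel [8] diagonalised ten $200\times200$ Guhr–Weidenmüller matrices for each coupling strength and found that two fitted parameters vary monotonically. They noted that the measured spectral rigidity $\Delta_3$ rises at the first cut. To describe this, they postulated a perturbation that moves some levels into a third independent sequence. De Carvalho *et al.* [9, 10] later used three coupled GOEs with missing levels. They also observed that Leitner's approximate $\Delta_3$ [6] always lies below its uncoupled value.

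These studies leave open whether a different coupling could make the spectrum fluctuate more. In this paper we show that no coupling independent of the chaotic blocks can do so for the number of levels in an interval. The result is exact in the coupling strength and concerns the whole distribution of the count. We also prove two monotonicity theorems for the transition. Section 2 contains the statements and proofs, which use circular ensembles of finite size. Section 3 discusses the quartz spectra, and Section 4 gives the conclusions. The Appendix carries the results over to Gaussian matrices.

## 2 Symmetry breaking in a system with chaotic sectors

### 2.1 Ensembles and results

The circular orthogonal ensemble COE($N$) is the unique law on symmetric unitary $N\times N$ matrices that is invariant under $U\to kUk^T$ for all unitary $k$. Its members are $Oe^{i\varphi}O^T$. Here $O$ is Haar orthogonal and independent of the eigenphases, which have density [11]

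$$
p(\varphi)\propto\prod_{j<l}\sin\frac{\varphi_l-\varphi_j}{2},\qquad 0<\varphi_1<\dots<\varphi_N<2\pi. \tag{1}
$$

We describe $n$ coupled sectors by

$$
U=J\,(U_1\oplus\dots\oplus U_n), \tag{2}
$$

where the $U_a$ are independent COE($N_a$) matrices. The coupling $J$ is any symmetric unitary matrix, fixed or random, that is independent of them. The symmetry is conserved for $J=1$. Brownian motion of $J$ gives the circular analogue of the Guhr–Weidenmüller model.

The levels are the real roots $\theta$ of $\det(1-e^{i\theta}U)=0$. Let $\mathcal N$ be their number in $(0,\theta]$. Its mean is $L=\theta\sum_aN_a/2\pi$, and its variance is the number variance $\Sigma^2(L)$. We write $\mathcal N\preceq\mathcal N'$ if $\mathsf E\,\Phi(\mathcal N)\le\mathsf E\,\Phi(\mathcal N')$ for every convex $\Phi$. This is the convex order.

For two sectors it is useful to specify the coupling by transmission coefficients $T_1,\dots,T_M$. We give sector $a$ a matrix $U_a$ from COE($N_a+M$), with $N_a$ internal channels and $M$ link channels. We put

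$$
J(z_1,z_2)=z_1 1_{N_1}\oplus z_2 1_{N_2}\oplus
\begin{pmatrix}r&it\\ it&r\end{pmatrix},\qquad
r_c=\sqrt{1-T_c},\quad t_c=\sqrt{T_c}. \tag{3}
$$

The matrices $r,t$ are diagonal, and the last block acts on the two sets of link channels. The levels solve $\det[1-J(e^{i\theta},e^{i\theta})(U_1\oplus U_2)]=0$. We call this the junction model. For a statistic $f(L)$ we define the Lorentzian average

$$
\langle f\rangle(L)=\frac2\pi\int_0^\infty\frac{f(Lx)}{1+x^2}\,dx .
$$

Our results are the following. They hold for all matrix sizes and every $L$.

**A.** *In the ensemble (2), and in the junction model,*

$$
\mathcal N\preceq\mathcal N_0, \tag{4}
$$

*where $\mathcal N_0$ is the count for the uncoupled sectors.*

**B.** *For a junction with one channel, $\mathcal N$ decreases in the convex order as $T_1$ increases. If $\mathcal N_M$ denotes the count for $M$ channels with $T_c=1$, then*

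$$
\mathcal N_{{\rm COE}(N_1+N_2)}\preceq\dots\preceq\mathcal N_{M+1}\preceq\mathcal N_M\preceq\dots\preceq\mathcal N_0, \tag{5}
$$

*and $\mathcal N_M$ converges in law to the left-hand member.*

**C.** *For an arbitrary junction,*

$$
\langle\Sigma^2\rangle(L)=c(L)+\sum_{m_1,\dots,m_M\ge0}c_m(L)\prod_{c=1}^M(1-T_c)^{m_c},\qquad c_m(L)\ge0, \tag{6}
$$

*with coefficients independent of the $T_c$. In particular, $\langle\Sigma^2\rangle$ is non-increasing in each $T_c$.*

The convex order controls the spacings too. Let $s_k$ be the unfolded distance from a typical level to its $k$th successor. Exactly $(\mathcal N-k)_+$ levels of an interval have this successor in the same interval, so that

$$
\mathsf E(\mathcal N-k)_+=\mathsf E(L-s_k)_+ .
$$

Since $\mathsf E s_k=k$, the orderings (4) and (5) also hold for every $s_k$. They therefore apply to the variance of each $s_k$, to $\Sigma^2(L)$, and to the gap probability $\mathsf E(1-\mathcal N)_+$.

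The Gaussian counterpart of the junction model is

$$
H=\begin{pmatrix}H_1&V\\V^T&H_2\end{pmatrix}, \tag{7}
$$

where $H_1,H_2$ are independent $N\times N$ GOE matrices with off-diagonal variance $1/N$. The Appendix proves two statements about its levels at the band centre as $N\to\infty$.

- If $V$ has fixed rank $M$ and singular values $v_c$, the levels have the same limit as those of the junction model with $N_1=N_2=N$ and $T_c=4v_c^2/(1+v_c^2)^2$.
- The Guhr–Weidenmüller model has $V=\alpha W$, where $W$ has independent Gaussian entries of variance $1/N$. With $\gamma=4\alpha^2N$ fixed, its limit is obtained from the previous one by setting $T_c=\gamma/M$ and letting $M\to\infty$.

The inequalities above pass to these limits. In particular, the Guhr–Weidenmüller model satisfies (4). By (6), its $\langle\Sigma^2\rangle(L)$ is completely monotone in $\gamma$, meaning that successive finite differences alternate in sign.

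### 2.2 Three tools

*Closing of channels.* Let $U$ be symmetric and unitary, with its indices divided into sets $p$ and $q$. Closing the channels $q$ gives the symmetric unitary matrix

$$
U^{(p)}=U_{pp}+U_{pq}(1-U_{qq})^{-1}U_{qp},\qquad
\det(1-U)=\det(1-U_{qq})\det(1-U^{(p)}). \tag{8}
$$

The inverse exists almost surely wherever we use it. Indeed, a phase on $q$ can be absorbed in the ensemble, and $\det(1-zU_{qq})$ is a non-zero polynomial in $z$.

By invariance, closing channels of a COE matrix gives a COE matrix. The Cayley transform $i(1+U)(1-U)^{-1}$ has eigenvalues $x_j=-\cot(\varphi_j/2)$. It maps the COE to the Lorentzian ensemble, and it turns closing into taking a principal submatrix [12].

Closing the links of the junction model gives a symmetric unitary matrix $\hat U$ of size $N_1+N_2$. Its law is invariant under $k=k_1\oplus k_2$. For Haar-distributed $k_a$, the matrix $k\hat Uk^T$ has the spectrum of $\hat U(k_1^Tk_1\oplus k_2^Tk_2)$. The junction model is thus a special case of (2).

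*The rectangle rule.* Call a path of unitary matrices positive if $-iU^{-1}\dot U\ge0$. Its eigenvalues move anticlockwise. With phases taken in $[0,2\pi)$, the number of their passages through $1$ is

$$
\frac1{2\pi}\Big[\Delta\arg\det U-\Delta\sum_j\varphi_j\Big]. \tag{9}
$$

This number is unchanged by deformations of the path with fixed ends.

Suppose that $U(s,\tau)$ is positive in both parameters and that $\det[1-U(0,\tau)]$ never vanishes. Go round a rectangle with one side on $s=0$. That side contributes no passage, and the opposite side contributes a non-negative number. Hence *the number of passages for $0<s\le\theta$ is non-decreasing in $\tau$, and the number for $-\theta<s\le0$ is non-increasing in $\tau$.*

*Correlation inequality.* Suppose that a density on $\mathbb R^N$ satisfies $p(x\vee y)\,p(x\wedge y)\ge p(x)p(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The Fortuin–Kasteleyn–Ginibre (FKG) inequality [13] states that any two non-decreasing functions then have non-negative covariance. The condition holds for products of one-variable functions and log-concave functions of differences $x_l-x_j$. It therefore holds for (1). This property of ordered eigenvalues is known; see, e.g., [14].

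We combine it with a standard comparison of dependent sums [15]. For integers $x,y\ge0$,

$$
\Phi(x+y)=\Phi(x)+\Phi(y)-\Phi(0)+\sum_{j,k\ge1}\Phi''(j+k-1)\,1_{x\ge j}\,1_{y\ge k}, \tag{10}
$$

where $\Phi''$ is the central second difference. Thus, at fixed marginal laws, lowering all the probabilities $\mathsf P(X\ge j,Y\ge k)$ lowers $X+Y$ in the convex order.

### 2.3 The bound for an arbitrary coupling

We prove A by induction on $n$, with $J$ fixed and, by periodicity, $\theta<2\pi$. For $n=1$, the matrix $JU_1$ has the spectrum of the COE matrix $J^{1/2}U_1J^{1/2}$. All square roots are chosen symmetric and unitary.

For $n>1$, write $U'=U_2\oplus\dots\oplus U_n$ and consider

$$
U(s_1,s_2)=J\,(e^{is_1}U_1\oplus e^{is_2}U').
$$

Since $e^{-i\theta}U_1$ is again a COE matrix, $\mathcal N$ has the law of the number of passages between $(-\theta,0)$ and $(0,\theta)$. By (9) this number is $X+Y$, where

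- $X$ counts the passages from $(-\theta,0)$ to $(0,0)$;
- $Y$ counts the passages from $(0,0)$ to $(0,\theta)$.

We show that $X$ and $Y$ are negatively dependent. Denote the blocks of $J$ for this splitting by $J_{ab}$. Equation (8) gives

$$
\det[1-U(s_1,0)]=\det(1-J_{22}U')\det(1-e^{is_1}A),\qquad A=S^{1/2}U_1S^{1/2}, \tag{11}
$$

where $S=J_{11}+J_{12}(U'^{-1}-J_{22})^{-1}J_{21}$ is symmetric and unitary. For every $U'$, the matrix $A$ has the law COE($N_1$). Writing $A=Oe^{i\varphi}O^T$, we may therefore take $\varphi$, $O$ and $U'$ as independent variables.

By (11), $X=\#\{j:\varphi_j<\theta\}$. It is a non-increasing function of $\varphi$ alone, and it has the law of the count in the uncoupled first sector.

Now fix $O$ and $U'$, and increase $\varphi$ along a segment in the region (1). Then

$$
U_1=S^{-1/2}Oe^{i\varphi}O^TS^{-1/2}
$$

follows a positive path. By (11), $\det[1-U(0,0)]$ does not vanish on this path. The rectangle rule shows that $Y$ is a non-decreasing function of $\varphi$. Applying the FKG inequality to $\varphi$ and then averaging over $O$ and $U'$, we obtain

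$$
\mathsf P(X\ge j,\,Y\ge k)\le\mathsf P(X\ge j)\,\mathsf P(Y\ge k). \tag{12}
$$

By (10), $X+Y\preceq\tilde X+Y$, where $\tilde X$ is a copy of $X$ independent of $Y$.

Finally, condition on $U_1$ and close the first sector. Then $Y$ is the count for a matrix $J'U'$, with $J'$ symmetric and unitary. By induction, $Y$ is dominated by the count of the uncoupled sectors $2,\dots,n$. Adding an independent variable preserves the convex order, so (4) follows.

### 2.4 Gradual opening of channels

In the junction model, let $S_a(\theta)$ be the $M\times M$ matrix obtained from $U_a$ by closing its internal channels with the phase $e^{i\theta}$.

*One channel.* Here $S_a=e^{i\chi_a(\theta)}$ with $\chi_a$ increasing. For $r<1$ the levels solve

$$
S_1\,\frac{S_2-r}{1-rS_2}=-1 .
$$

The phase of the left-hand side increases over the interval by $2\pi y$, where

$$
y=\frac{\Delta\chi_1}{2\pi}+\omega(r).
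$$

The function $\omega(z)$ is the harmonic measure, seen from $z$ in the unit disc, of the arc swept by $S_2$, counted with multiplicity.

The ensemble is invariant under a phase on either link channel. The initial phases $\chi_a(0)$ are therefore uniform, and independent of each other and of the increments. Averaging over $\chi_1(0)$ replaces $\Phi(\mathcal N)$ by $\tilde\Phi(y)$, where $\tilde\Phi$ is the convex piecewise-linear interpolation of $\Phi$. Averaging over $\chi_2(0)$ then gives the mean of

$$
\tilde\Phi\big(\Delta\chi_1/2\pi+\omega(z)\big)
$$

over the circle $|z|=r$. A convex function of a harmonic function is subharmonic, so this mean is non-decreasing in $r$. The case $r=1$ follows by continuity. This proves the first statement of B.

*Several open channels.* For $T_c=1$, after absorbing a sign in $U_2$, the levels solve $\det[1-S_1(\theta)S_2(\theta)]=0$. Split the count into $X+Y$ as in Section 2.3. The marginal laws are those of the uncoupled sectors, whatever the value of $M$.

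Write $S_a=S_a(0)$. The variable $X$ depends only on $(U_1,S_2)$, and $Y$ only on $(U_2,S_1)$. They are therefore independent given $S_1$ and $S_2$.

The matrix $(1\oplus S_2^{1/2})\,U_1\,(1\oplus S_2^{1/2})$ is a COE matrix independent of $U_2$. Closing its links gives a matrix $A$ whose eigenphases determine $X$. Closing its internal channels gives $C_M=S_2^{1/2}S_1S_2^{1/2}$. By orthogonal invariance,

$$
\mathsf P(X\ge j\mid S_1,S_2)=\mathsf P(X\ge j\mid C_M)=u_M(\varphi),
$$

where $\varphi$ now denotes the ordered eigenphases of $S_1S_2$. In the same way $\mathsf P(Y\ge k\mid S_1,S_2)=v_M(\varphi)$. Hence

$$
\mathsf P(X\ge j,\,Y\ge k)=\mathsf E\,u_Mv_M. \tag{13}
$$

We can write $S_2=S_1^{-1/2}Oe^{i\varphi}O^TS_1^{-1/2}$ with $\varphi$, $O$ and $U_1$ independent. The rectangle rule for $(e^{is}1_{N_1}\oplus S_2)U_1$ shows that $u_M$ is non-increasing. Exchanging the sectors shows that $v_M$ is non-decreasing.

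After the Cayley transform, $A$ and $C_M$ are complementary diagonal blocks of a Lorentzian matrix. Principal submatrices of Lorentzian matrices are Lorentzian. We can therefore realise all values of $M$ in one infinite matrix, as in [16], with $C_M$ a corner of $C_{M+1}$. Then $u_M$ and $v_M$ are martingales in $M$, and

$$
\mathsf E\,u_{M+1}v_{M+1}-\mathsf E\,u_Mv_M=\mathsf E\,{\rm Cov}(u_{M+1},v_{M+1}\mid C_M). \tag{14}
$$

Let $x$ and $x'$ be the eigenvalues of the Cayley transforms of $C_{M+1}$ and $C_M$. By the Dixon–Anderson formula [11, ch. 4], the density of $x'$ given $x$ is a constant times $\prod_{j<l}(x'_l-x'_j)\prod_{i,j}|x_i-x'_j|^{-1/2}$ on the interlacing region. The density of $x$ given $C_M$ is thus proportional to

$$
\prod_{i<l}(x_l-x_i)\prod_i\Big[(1+x_i^2)^{-(M+2)/2}\prod_j|x_i-x'_j|^{-1/2}\Big]
$$

on the box $x_1<x_1'<x_2<\dots<x_{M+1}$. This satisfies the FKG condition, so (14) is non-positive. Equations (10) and (13) give $\mathcal N_{M+1}\preceq\mathcal N_M$.

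It remains to identify the limit. In the infinite matrix take two disjoint diagonal blocks $A$ and $B$, of sizes $N_1$ and $N_2$, outside the link indices. Put $u(A)=1_{X\ge j}$ and $v(B)=1_{Y\ge k}$, so that $u_M=\mathsf E[u(A)\mid C_M]$ and $v_M=\mathsf E[v(B)\mid C_M]$.

Divide the link indices into diagonal blocks $B_1,B_2,\dots$ of size $N_2$. These are exchangeable with $B$, so the averages of the $v(B_i)$ converge in mean square to a limit $\bar v$. Exchangeability also gives $\mathsf E[v(B)h]=\mathsf E[\bar vh]$ for any bounded function $h$ of $A$ and $C_M$. Hence $v_M\to\bar v$, and

$$
\mathsf E\,u_Mv_M=\mathsf E\,u(A)v_M\to\mathsf E\,u(A)\bar v=\mathsf E\,u(A)v(B).
$$

The right-hand side is $\mathsf P(X\ge j,Y\ge k)$ for a single COE($N_1+N_2$) matrix, whose two closures are $A$ and $B$. This completes the proof of B.

### 2.5 Arbitrary transmission coefficients

For a contraction $Z$, define $\ln\det(1-Z)$ as the sum of the principal logarithms of its eigenvalues. Set

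$$
\mathcal L(z_1,z_2)=\ln\det[1-J(z_1,z_2)(U_1\oplus U_2)]=\sum_{j,k\ge0}b_{jk}z_1^jz_2^k,\qquad
F(z_1,z_2)=\mathsf E|\mathcal L|^2 .
$$

Averaging over an overall phase bounds the mean square of any such logarithm by $\pi^2/6$ times the squared matrix size. All the series below therefore converge in mean square up to the unit circle.

The phases of $z_1$ and $z_2$ can be absorbed in $U_1$ and $U_2$. Consequently different $b_{jk}$ are orthogonal, and $\mathsf E\,b_{jk}b_{j'k'}=0$ unless all four indices vanish. By (9),

$$
\mathcal N-L=-\pi^{-1}{\rm Im}\,[\mathcal L(e^{i\theta},e^{i\theta})-\mathcal L(1,1)],
$$

so that $\Sigma^2=\pi^{-2}\sum\mathsf E|b_{jk}|^2\,[1-\cos(j+k)\theta]$. The Lorentzian average turns the cosine into $e^{-(j+k)\theta}$. Thus

$$
\pi^2\langle\Sigma^2\rangle(L)=F(1,1)-F(z,z),\qquad z=e^{-\theta/2}. \tag{15}
$$

For real $z_1,z_2<1$ the system is absorbing. We represent the absorption by fictitious channels, as in [17], and join them to a third chaotic system $U_0$ drawn from COE($N_1+N_2$). Its first $N_1$ channels are connected to the internal channels of $U_1$ by a junction of the form (3), with reflection amplitude $z_1$. Its other channels are connected to those of $U_2$, with reflection amplitude $z_2$. The result is a closed triangle with a symmetric unitary junction matrix $\mathcal J$.

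Let $\mathcal L_\triangle=\ln\det[1-\mathcal J(U_0\oplus U_1\oplus U_2)]$. Let $\mathcal L_a$ be the same quantity with $U_a$ replaced by zero, so that $\mathcal L_0=\mathcal L(z_1,z_2)$. For each $a=0,1,2$, Eq. (8) gives

$$
\mathcal L_\triangle=\mathcal L_a+\ln\det(1-R_aU_a),
$$

where $R_a$ is symmetric, unitary and independent of $U_a$. The branches agree, as one sees by scaling $U_a$ continuously from zero.

Given the other two matrices, $R_aU_a$ has a COE spectrum. The last term therefore has conditional mean zero, and its conditional mean square depends only on the size of $U_a$. (A similar splitting into independent terms was used for a single characteristic polynomial in [18].) It follows that

$$
F=\mathsf E|\mathcal L_1|^2+{\rm const}=\mathsf E|\mathcal L_2|^2+{\rm const}, \tag{16}
$$

with constants depending only on $N_1$, $N_2$ and $M$.

The advantage of (16) is that the symmetry-breaking coupling now appears as an absorption. In $\mathcal L_2$, the amplitude $z_2$ multiplies $N_2$ channels of $U_0$, and each $r_c$ multiplies one channel of $U_1$. The $t_c$ do not occur. Hence $\mathcal L_2$ is analytic in $(z_2,r_1,\dots,r_M)$, and the phase of each variable can be absorbed in the ensemble. Its Taylor coefficients are orthogonal, which gives

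$$
F(z_1,z_2)={\rm const}+\sum_{k,m}a_{km}(z_1)\,z_2^{2k}\prod_c(1-T_c)^{m_c},\qquad a_{km}\ge0. \tag{17}
$$

Next take $z_2=1$, which disconnects $U_0$ from $U_2$. Then $\mathcal L_1$ is a sum of two independent terms of mean zero. One involves only $z_1$ and the other only $r$. By (16), $F(1,1)-F(z,1)$ is independent of the $T_c$. By (17),

$$
F(z,1)-F(z,z)=\sum_{k,m}a_{km}(z)\,(1-z^{2k})\prod_c(1-T_c)^{m_c}.
$$

Adding these two differences and using (15) proves C.

### 2.6 The spectral rigidity

The Dyson–Mehta statistic is related to the number variance by [1]

$$
\Delta_3(L)=2\int_0^1\kappa(u)\,\Sigma^2(Lu)\,du,\qquad \kappa(u)=1-2u+u^3 .
$$

The kernel changes sign at $u_0=(\sqrt5-1)/2$, so the results above do not transfer directly. Let a subscript $0$ denote the uncoupled system. Since $0\le\Sigma^2\le\Sigma_0^2$ and $2\int_{u_0}^1|\kappa|\,du<0.046$, we have

$$
\Delta_3(L)\le\Delta_{3,0}(L)+0.046\max_{\ell\le L}\Sigma_0^2(\ell). \tag{18}
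$$

The extra term disappears on averaging. A change of variables gives

$$
\langle\Delta_3\rangle(L)=\int_0^\infty w(x)\,\Sigma^2(Lx)\,dx,\qquad
w(x)=\frac4\pi\int_0^1\frac{u^2\kappa(u)}{u(u^2+x^2)}\,du .
$$

The function $u^2\kappa(u)$ has zero integral and changes sign once, from positive to negative. The remaining factor decreases with $u$, so $w>0$. Therefore $\langle\Delta_3\rangle$ never exceeds its uncoupled value, and it is non-increasing along the transitions in B. By C, the twice-averaged statistic $\langle\langle\Delta_3\rangle\rangle$ is non-increasing in every $T_c$ and in $\gamma$.

## 3 Comparison with the analyses of acoustic resonance spectra

The second scenario of [8] replaces two equal GOE sequences by three, with fractional densities $f/2$, $f/2$ and $1-f$. For $0<f<1$ and large $L$, its number variance grows as $(6/\pi^2)\ln L$. The bound (4) allows at most $(4/\pi^2)\ln L+O(1)$. No value $0<f<1$ can therefore result from coupling two chaotic sectors independently of their eigenstates.

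The same conclusion follows from $\Delta_3$. The three-sequence model exceeds the uncoupled value by $\pi^{-2}\ln L+O(1)$, whereas (18) allows only $0.19\,\pi^{-2}\ln L+O(1)$. For $f=2/3$ and $L=30$, the standard asymptotic GOE formulae give an excess of about $0.14$, against an allowed $0.09$.

A hidden symmetry does not change the direction of the effect, because (4) holds for any number of sectors. Nor does the independent loss of a fixed fraction of levels [19]. If each level is kept with probability $p$, the mean of a convex function of the number kept is convex in the original number, so (4) survives. In [9, 10], three GOEs were supplemented by missing levels to fit the spectrum for the $0.5$ mm octant. Our result shows that no other choice of coupling could raise the number variance above that of the three uncoupled sequences.

A significant rise of $\Sigma^2$, or of $\Delta_3$ beyond (18), when an exact symmetry is first broken must thus have another cause. The sectors may not be fully chaotic, the perturbation may be correlated with their eigenstates, or the pattern of missed levels may change. The pseudo-integrable sequences used for the final fits in [8] belong to the first category and are not excluded. We have not reanalysed the data.

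## 4 Summary and conclusions

The independent superposition has the largest count fluctuations among all couplings of chaotic sectors that are independent of the sectors themselves. This is true in the convex order, for every interval and any number of sectors, and it extends to all spacing distributions. The reason is that a shift of the energy can be made one sector at a time, and the resulting partial counts are negatively dependent.

For two sectors, the count decreases in the same order as one channel is opened or as fully open channels are added. For general couplings, including the Guhr–Weidenmüller model studied numerically in [8], the Lorentzian-averaged number variance is completely monotone on every scale. We have not proved monotonicity of the unaveraged $\Sigma^2(L)$ between two arbitrary non-zero couplings. Nor have we removed the last term in (18) at a fixed $L$.

## Appendix. Passage to Gaussian ensembles

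*Coupling of fixed rank.* This part follows the usual equivalence of the Hamiltonian and circular descriptions [12, 20]. By orthogonal invariance, take $V$ diagonal with non-zero entries $v=\mathrm{diag}(v_1,\dots,v_M)$. Measure energies by $x=NE/\pi$. The levels of (7) are the zeros of

$$
\det(H_1-E)\det(H_2-E)\det(1-vK_1vK_2),\qquad K_a(x)=\frac1\pi\sum_n\frac{w_nw_n^T}{x_n-x}. \tag{19}
$$

Here $x_n$ are the levels of $H_a$, and $w_n/\sqrt N$ consists of the first $M$ components of the corresponding eigenvector.

For the junction model put $x=N\theta/2\pi$. Applying (8) to $e^{i\theta}U_a$ gives $e^{i\theta}S_a=-(1+iK_a)(1-iK_a)^{-1}$. The matrix $K_a$ has the form in (19), built from the eigenvectors of $U_a$, with $1/(x_n-x)$ replaced by $(\pi/N)\cot[\pi(x_n-x)/N]$. The secular function is

$$
\det(1-e^{i\theta}U_1)\det(1-e^{i\theta}U_2)\,
\det\tfrac12\big[1-iK+e^{-i\theta}J_{\rm link}(1+iK)\big],
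$$

where $K=K_1\oplus K_2$ and $J_{\rm link}$ is the last block of (3). As $\theta\to0$, the last factor becomes a constant multiple of $\det(1-vK_1vK_2)$, with $r_c=(1-v_c^2)/(1+v_c^2)$. The sign of $r_c$ can be absorbed in the ensemble.

In both models the $x_n$ converge to the GOE bulk process [11]. The $w_n$ converge to independent standard Gaussian vectors, independent of the $x_n$.

The terms with $|x_n|>R$ are uniformly small. Given the levels, their sum has variance at most $C\sum_{|x_n|>R}x_n^{-2}$, whose mean is $O(1/R)$. Its conditional mean is a multiple of $\sum_{|x_n|>R}1/x_n$, or of the cotangent analogue, up to $O(1/R)$ in the mean. That sum has mean zero by symmetry. Its variance is $O(R^{-2}\ln R)$, by partial integration and the bound of Najnudel and Virág [21]: in both ensembles, the count in an interval of unfolded length $\ell$ has variance at most $C\ln(2+\ell)$.

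The same estimates apply to $\sum_n1/(x_n-x)$. The logarithmic derivatives of the two secular functions thus have the same limit in law in the upper half-plane, up to an additive constant. So do the level processes. The argument is unchanged if the $v_c$ are random, independent of the $H_a$, and converge as $N\to\infty$.

*A moment bound.* Let $V$ be arbitrary and fix $z$ with ${\rm Im}\,z>0$. Put

$$
G=(H-z/N)^{-1},\qquad g_a=N^{-1}{\rm Tr}\,G_{aa},\qquad |g|=1+|g_1|+|g_2| .
$$

We have $\|G\|\le CN$ and ${\rm Tr}\,GG^\dagger\le CN^2|g|$. Hence a trace of $l$ resolvents, with block projectors between them, is at most $CN^l|g|$. Also $N^{-1}|{\rm Tr}\,VG_{21}|\le C\|V\|_2|g|^{1/2}$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Gaussian integration by parts in $H_1$ gives, for a function $h$ of $H$,

$$
\mathsf E\Big[\Big(g_1^2+1+\frac{zg_1}N-\frac{{\rm Tr}\,VG_{21}}N+\frac{{\rm Tr}\,G_{11}^2}{N^2}\Big)h\Big]
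=\frac2{N^2}\,\mathsf E\,{\rm Tr}(G_{11}\nabla h),
$$

where $\nabla$ is the gradient with respect to $H_1$. Take $h=g_1^{p-1}\bar g_1^{p+1}$, and repeat for the second block. This yields

$$
\mathsf E|g|^{2p+2}\le C(1+\|V\|_2)\,\mathsf E|g|^{2p+1}.
$$

By Hölder's inequality, all moments of $|g|$ are bounded by powers of $1+\|V\|_2$, uniformly in $N$. The same is then true for counts in bounded unfolded intervals.

*Gaussian coupling.* We use Lindeberg's replacement method. Write $\alpha W$ as a sum of $M$ independent Gaussian matrices with entry variance $\gamma/(4MN^2)$. Replace them one at a time by $v\,ab^T$. Here $a,b$ are independent Gaussian vectors with component variance $1/N$, and

$$
\frac{4v^2}{(1+v^2)^2}=\frac\gamma M,\qquad\text{so that}\qquad v^2=\frac{\gamma}{4M}+O(M^{-2}).
$$

Every intermediate $V$ is a sum of independent symmetric terms, and $\|V\|_2$ has moments bounded uniformly in $M$ and $N$.

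Let $h$ be a bounded smooth function, with bounded derivatives, of finitely many values of $g_1+g_2$. Let $\mathcal D=(8N^2)^{-1}\sum_{ij}\partial^2/\partial V_{ij}^2$. Adding a Gaussian term changes $\mathsf Eh$ by

$$
(\gamma/M)\,\mathsf E\mathcal Dh+O(M^{-2}), \tag{20}
$$

because $\mathcal D^2h$ is bounded by a polynomial in the normalised traces estimated above.

Adding $v\,ab^T$ changes $g_1+g_2$ by $-\partial_z\ln\det(1+v\sigma_xk)$, where $k$ is the $2\times2$ matrix of elements of $G$ between $a$ and $b$. The Gaussian quadratic forms $k$ and $\partial_zk$ have bounded moments. The event $v\|k\|>1/2$ thus has probability smaller than any power of $v$. Outside it we expand $h$ in $v$ with a fourth-order remainder. Odd orders vanish under $b\to-b$, and the second order depends only on the covariance of the entries. We obtain (20) again.

The total replacement error is therefore $O(1/M)$, uniformly in $N$. As $N\to\infty$, the $M$ singular values of the final $V$ tend to $v$. The Guhr–Weidenmüller limit consequently exists, and it equals the limit $M\to\infty$ of the fixed-rank processes with $T_c=\gamma/M$.

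The junction model has exactly uniform mean density, so no limit has a level at a prescribed point. With the moment bound, this shows that interval counts converge together with their moments. The convex orderings pass to the limit. By (4) and [21], $\Sigma^2(L)\le C\ln(2+L)$ uniformly, so the Lorentzian averages converge as well.
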